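\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Elastic scattering without boundary regularity]{Elastic scattering from rigid rough surfaces: arbitrary graphs, frequency bounds and plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider time-harmonic elastic waves above an unbounded rigid surface in three dimensions. We prove that the source problem is well posed at every frequency, in the optimal range of weighted Sobolev spaces, if the surface is the graph of a bounded, possibly discontinuous function, or an arbitrary local perturbation of a plane. For graphs the stability constant grows at most exponentially in the frequency. For Lipschitz graphs it has the polynomial order known in acoustics, but for general graphs no polynomial bound holds. We also solve the plane wave problem, as a limit of beams, for all incident directions outside a set of Hausdorff dimension zero, and show that exceptional directions occur. The main tool is a translation identity which replaces the Rellich identity.
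\end{abstract}

\maketitle

\section{Introduction}

Reflection of waves by an unbounded surface is a basic model in seismology, nondestructive testing and underwater acoustics. For the Helmholtz equation with a Dirichlet condition, Chandler-Wilde and Monk \cite{CM} proved well-posedness, with a bound polynomial in the wavenumber, for every domain which upward translations map into itself. Their theorem needs no regularity of the boundary. Chandler-Wilde and Elschner \cite{CE} extended it to spaces with the horizontal weight $\langle x'\rangle^\rho$, $|\rho|<1$. This range contains plane waves in two dimensions. In three dimensions plane waves require $\rho<-1$ and lie just outside it.

Less is known for the Navier equation. In two dimensions, Arens \cite{A1,A2} treated $C^{1,\alpha}$ graphs, and Elschner and Hu \cite{EH1,EH2} treated Lipschitz graphs, including weighted spaces and plane waves. Frequency-explicit bounds were given in \cite{WLX1}. In three dimensions, Hu, Li and Zhao \cite{HLZ} derived the angular spectrum representation (ASR), and proved uniqueness for Lipschitz graphs and existence for locally perturbed planes. They asked about uniqueness for local perturbations which are not graphs, about the dependence on the frequency, and about global perturbations in weighted spaces. The strongest later result known to us is due to Hu, Wang, Xu and Zhao \cite{HWXZ}. It gives well-posedness for Lipschitz graphs without weights, with $\|u\|_{H^1}\le C\omega^5\|g\|_{H^1}$ at high frequency $\omega$, where $g$ is the source. These proofs of uniqueness all rest on Rellich identities, and they control the solution on the surface through its Lipschitz constant.

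We obtain three groups of results. To state them, let $\kappa$ be the shear wavenumber and let the surface and the source lie in a layer of height $h$. Let $\mathcal C$ be the best constant in the estimate $\|u\|_{L^2}\le\mathcal C\mu^{-1}h^2\|g\|_{L^2}$ on that layer.

First, we remove the Lipschitz assumption. The problem is well posed under the geometric condition of \cite{CM} alone, and $\mathcal C\le Ce^{C\kappa h}$ (Theorem \ref{main}). It is also well posed for every local perturbation of a plane (Theorem \ref{local}). Both results hold with weights for $|\rho|<1$, and this range cannot be enlarged (Theorem \ref{weighted} and Remark \ref{sharp}).

Second, we decide whether the polynomial bound of acoustics carries over. For graphs with Lipschitz constant $L$ it does: $\mathcal C\le C(1+L^2)(1+\kappa h)$ (Theorem \ref{lip}). This lowers the bound of \cite{HWXZ} to $\|u\|_{H^1}\le C\omega^2\|g\|_{L^2}$. For general graphs it does not. If $\lambda>2\mu$ and $\kappa h$ is large, then
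\begin{equation}\label{twosided}
\exp\big(c(\kappa h)^{1/3}\big)\le\sup_D\mathcal C\le\exp(C\kappa h),
\end{equation}
where the supremum runs over all domains above a graph (Theorem \ref{lower}). We do not determine the exact power of $\kappa h$ in \eqref{twosided}.

Third, we treat plane waves for general surfaces in three dimensions. For every incident direction outside a set of Hausdorff dimension zero, the fields generated by wider and wider beams converge to a solution of the plane wave problem (Theorem \ref{plane}). The exceptional set can be nonempty, even for surfaces arbitrarily close to a plane in $C^k$ (Theorem \ref{counter}).

The basic idea is to test the equation with all upward translates of the solution and to combine the resulting identities by means of a bounded holomorphic function. Several of the other ingredients have precedents. Translations were used in place of boundary regularity by Savar\'e \cite{Sav}. The uncertainty argument in Theorem \ref{main} is of Logvinenko--Sereda type; see \cite{Kov}. The commutator method for weights is that of \cite{CE,EH2}. Analyticity of the Fourier transform was used for two-dimensional cavities in \cite{WLX2}. The lower bound combines backward waves in plates \cite{TU}, weakly coupled cavities as in \cite{CdV}, and the nilpotent spin matrices of \cite{GGKN}. Hilbert--Schmidt operators are a classical route to generalized eigenfunctions \cite{Ber}, and tapered beams are standard in computations \cite{Tho}.

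Section \ref{sec:2} sets up the problem and Section \ref{sec:3} studies the Dirichlet-to-Neumann map. The three groups of results are proved in Sections \ref{sec:4}, \ref{sec:5} and \ref{sec:6}. Section \ref{sec:7} lists the questions which remain open.

\section{Problem formulation}\label{sec:2}

Write $x=(x',x_3)$, $U_b=\{x_3>b\}$ and $\Gamma_b=\{x_3=b\}$. Let $D\subset\R^3$ be open, with $U_{f_+}\subset D\subset U_{f_-}$. Fix $h>f_+$ and put $S_h=D\cap\{x_3<h\}$. In all explicit estimates we take $f_-=0$. Our main geometric condition is
\begin{equation}\label{G}
x\in D,\ t>0\quad\Longrightarrow\quad x+te_3\in D.
\end{equation}
It says that $D=\{x_3>f(x')\}$ for a bounded upper semicontinuous function $f$. Vertical walls, cusps and screens are allowed.

The medium has unit density and Lam\'e constants with $\mu>0$ and $\lambda+\mu>0$. After dividing the equation by $\mu$, we may assume $\mu=1$. The shear and compressional wavenumbers are then $\kappa=\omega$ and $\kappa_{\rm p}=\kappa/\sqrt{\lambda+2}$. For a source $g$ supported in $x_3\le h$, we consider
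\begin{equation}\label{navier}
(\cL-\kappa^2)u=g\ \text{ in }D,\qquad u=0\ \text{ on }\partial D,\qquad \cL=-\Delta-(\lambda+1)\nabla\nabla\cdot{}.
\end{equation}
Functions on $D$ are extended by zero. The dot product is bilinear, $(u,v)=\int u\cdot\bar v$, and $\|\cdot\|$ is the $L^2$ norm. We write $\|\cdot\|_h$ for the $L^2$ norm over $\{x_3<h\}$.

Let $\hat u(\xi,x_3)$ be the unitary Fourier transform in $x'$. Put $\beta=(\kappa_{\rm p}^2-|\xi|^2)^{1/2}$ and $\gamma=(\kappa^2-|\xi|^2)^{1/2}$, both taken in the closed first quadrant, and
\begin{gather*}
\Pi(\xi)=\frac{(\xi,\beta)\otimes(\xi,\gamma)}{\beta\gamma+|\xi|^2},\qquad \Lambda(\xi)=\gamma I+(\beta-\gamma)\Pi,\\
E(\xi,t)=e^{\ii t\Lambda}=e^{\ii\beta t}\Pi+e^{\ii\gamma t}(I-\Pi).
\end{gather*}
The matrix $\Pi$ projects onto the compressional wave along the shear waves. The radiation condition is the upward ASR of \cite[Section 2]{HLZ}:
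\begin{equation}\label{asr}
\hat u(\xi,x_3)=E(\xi,x_3-h)\hat u(\xi,h),\qquad x_3>h.
\end{equation}
We abbreviate it as $u=\cP[u(\cdot,h)]$.

For such $u$, the generalized traction $Tu=\partial_3u+(\lambda+1)(\nabla\cdot u)e_3$ on $\Gamma_h$ equals $\cT u$. Here the Dirichlet-to-Neumann (DtN) map $\cT$ is the Fourier multiplier $\ii M(\xi)$, with
\[
M\phi=\mathsf A\Lambda\phi+(\lambda+1)(\xi\cdot\phi')e_3,\qquad \mathsf A=\diag(1,1,\lambda+2).
\]
Let $V$ be the closure in $H^1(S_h)^3$ of the restrictions of $C_0^\infty(D)^3$. Define
\begin{gather*}
\cE(u,v)=\nabla u:\nabla v+(\lambda+1)(\nabla\cdot u)(\nabla\cdot v),\\
B(u,v)=\int_{S_h}\big(\cE(u,\bar v)-\kappa^2u\cdot\bar v\big)\dd x-\int_{\Gamma_h}\cT u\cdot\bar v\dd x'.
\end{gather*}
Let $\cB:V\to V^*$ be the operator of this form. As in \cite{HLZ,HWXZ}, Betti's formula shows that \eqref{navier}, \eqref{asr} is equivalent to $\cB u=g$. In particular, the invertibility of $\cB$ does not depend on $h$. The weighted spaces are
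\[
V_\rho=\{u:\langle x'\rangle^\rho u\in V\},\qquad L^2_\rho=\{\phi:\langle x'\rangle^\rho\phi\in L^2(\R^2)^3\}.
\]

The constants $C,c>0$ depend only on $\lambda$, except in the results on local perturbations, weights and plane waves, where they may also depend on $\kappa$, $h$, $D$ and the weight.

\section{Dirichlet-to-Neumann map}\label{sec:3}

We shall also use the above definitions with $\kappa^2$ replaced by $z=\kappa^2+\ii\varepsilon$, $0\le\varepsilon\le\kappa^2$, and $\kappa_{\rm p}^2$ by $z/(\lambda+2)$. The resulting form is denoted by $B_z$.

\begin{lemm}\label{symbol}
The matrices $\Pi,\Lambda,E,M$ are continuous in $(\xi,\varepsilon)$, and the following statements hold.

(i) We have $|\Pi|\le C(1+|\xi|^2/\kappa^2)$, $|\Lambda|+|M|\le C(\kappa+|\xi|)$ and $|E(\xi,t)|\le C$ for $t\ge0$. If $|\xi|\ge2\kappa$, then $|E(\xi,t)|\le Ce^{-|\xi|t/4}$.

(ii) For $u,v\in V$ we have $B_z(u,v)=B_z(\bar v,\bar u)$ and
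\begin{equation}\label{garding}
\Re B_z(u,u)\ge\tfrac12\|\nabla u\|_h^2-C\kappa^2\|u\|_h^2.
\end{equation}
\end{lemm}

\begin{proof}
(i) By scaling, let $\kappa=1$. If $\beta\gamma=-|\xi|^2$, then squaring gives $|\xi|^2=z/(\lambda+3)$. This forces $\varepsilon=0$ and $|\xi|<\kappa_{\rm p}$, so that $\beta\gamma>0$, a contradiction. As $|\xi|\to\infty$, the quantity $\beta\gamma+|\xi|^2$ tends uniformly to $z(\lambda+3)/(2\lambda+4)$. Hence $|\beta\gamma+|\xi|^2|\ge c$, which gives the continuity and the bound for $\Pi$.

Since $\beta$ and $\gamma$ lie in the first quadrant, $|\beta+\gamma|^2\ge|\beta|^2+|\gamma|^2\ge c\langle\xi\rangle^2$. Therefore $|\beta-\gamma|\le C\langle\xi\rangle^{-1}$, which bounds $\Lambda$ and $M$. The bound for $E$ is clear when $|\xi|\le2$. For $|\xi|\ge2$ we have $\Im\beta,\Im\gamma\ge|\xi|/2$, and so
\[
|E|\le e^{-|\xi|t/2}\big(1+t|\beta-\gamma||\Pi|\big)\le C(1+|\xi|t)e^{-|\xi|t/2}.
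\]

(ii) Let $\varepsilon>0$. Then $\cP$ gives the unique $H^1(U_h)$ solution with prescribed trace. After extending $u$ and $v$ by $\cP$, the boundary term of $B_z$ becomes $\int_{U_h}(\cE(u,\bar v)-zu\cdot\bar v)$. This proves the symmetry. The same identity at a fixed $\xi$ shows that $\Re(-\ii M\phi\cdot\bar\phi)\ge0$ for $|\xi|\ge\kappa$. Both facts persist at $\varepsilon=0$ by continuity. For $|\xi|\le\kappa$ we use $|M|\le C\kappa$ and $\|u(\cdot,h)\|^2\le2\|u\|_h\|\partial_3u\|_h$ to obtain \eqref{garding}.
\end{proof}

\begin{lemm}\label{comm}
Let $\varepsilon=0$, $|\rho|<1$, $A\ge1$ and $w=(1+|x'|^2/A^2)^{\rho/2}$. Then $w\cT w^{-1}-\cT$ is bounded on $L^2(\R^2)^3$, and its norm tends to zero as $A\to\infty$. The multiplier $E(\cdot,t)$ is bounded on $L^2_\rho$, locally uniformly in $t>0$.
\end{lemm}

\begin{proof}
Let $d(\xi)$ be the distance to the circles $|\xi|=\kappa_{\rm p}$ and $|\xi|=\kappa$. The matrix $M$ is a smooth function of $(\xi,\beta,\gamma)$, so $|\nabla M|\le Cd^{-1/2}$ near the circles. Subtract there the value of $M$ at the nearest point of the circle, and use a dyadic partition of unity in $d$. This gives $M=M_0+\sum_{j\ge1}M_j$ with smooth terms, where for $j\ge1$
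\[
\operatorname{supp}M_j\subset\{d\le C2^{-j}\},\qquad |M_j|\le C2^{-j/2},\qquad|\nabla M_j|\le C2^{j/2}.
\]
Expanding $\beta/|\xi|$ and $\gamma/|\xi|$ in powers of $|\xi|^{-2}$ shows that $|\partial^\nu M_0|\le C_\nu\langle\xi\rangle^{1-|\nu|}$.

For $\rho=0$ the multiplier $M_j$ has norm at most $C2^{-j/2}$. For $\rho=1$ we have $\|w\phi\|^2=\|\hat\phi\|^2+A^{-2}\|\nabla\hat\phi\|^2$. The trace theorem on circles gives $\|\hat\phi\|_{L^2(\operatorname{supp}M_j)}\le C2^{-j/2}\|\hat\phi\|_{H^1}$. So in this case the norm of $M_j$ on $L^2(w^2)$ is bounded uniformly in $j$ and $A$. By interpolation with change of measure \cite{SW} and duality, its norm for $|\rho|<1$ is at most $C2^{-j(1-|\rho|)/2}$. Thus the contribution of $\sum_{j>J}M_j$ is small for large $J$, uniformly in $A$.

The sum $M^J=\sum_{j\le J}M_j$ is a smooth symbol of order one. Let $k$ be its convolution kernel. Taylor's formula gives
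\[
\frac{w(x')}{w(y')}-1=(x'-y')\cdot\frac{\nabla w(y')}{w(y')}+\sum_{|\nu|=2}(x'-y')^\nu r_\nu(x',y'),
\]
where $|\nabla w|/w\le C/A$ and $|r_\nu|\le CA^{-2}\langle x'-y'\rangle$. Multiply this by $k(x'-y')$. The first term is the bounded multiplier $\ii\nabla M^J$ composed with $\nabla w/w$. For $|\nu|=2$, the function $x'^\nu k(x')$ is the kernel of a symbol of order $-1$, so it is integrable against $\langle x'\rangle$. Hence $M^J$ contributes at most $C_J/A$. This proves the first assertion. The same decomposition applies to $E(\cdot,t)$, whose smooth part is a Schwartz function.
\end{proof}

\section{Uniqueness and existence}\label{sec:4}

\subsection{Graphs of bounded functions}

Let $g\in L^2(S_h)^3$ and $0<\varepsilon\le\kappa^2$. By the Lax--Milgram theorem there is a unique $u\in H_0^1(D)^3$ such that
\begin{equation}\label{abs}
Q(u,v)-\ii\varepsilon(u,v)=(g,v)\quad\text{for all }v\in H_0^1(D)^3,
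\end{equation}
where $Q(u,v)=\int(\cE(u,\bar v)-\kappa^2u\cdot\bar v)$. Its restriction to $S_h$ solves $B_z(u,v)=(g,v)$. Taking $v=u$ gives
\begin{equation}\label{energy}
\varepsilon\|u\|^2\le\|g\|\|u\|_h.
\end{equation}
Under \eqref{G}, the translates $u^t=u(\cdot-te_3)$, $t\ge0$, are admissible test functions. They control the high vertical frequencies of $u$, as the next lemma shows. Let $\tilde u(\xi,\tau)$ be the unitary Fourier transform of $u$ in $\R^3$, and put $n(\tau)=\int|\tilde u(\xi,\tau)|^2\dd\xi$.

\begin{lemm}\label{hardy}
If \eqref{G} holds, then $\int_{|\tau|\ge2\kappa}\tau^2n(\tau)\dd\tau\le4\|g\|\|u\|_h$.
\end{lemm}

\begin{proof}
Let $u_h=u1_{\{x_3<h\}}$. For $t\ge0$ we have $(g,u^t)=(g,u_h^t)$. Hence \eqref{abs} with $v=u^t$ reads
\begin{equation}\label{trans}
\int_\R e^{\ii\tau t}\big(W(\tau)-Z(\tau)\big)\dd\tau=0,\qquad t\ge0,
\end{equation}
where
\begin{align*}
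W&=\int\big((|\xi|^2+\tau^2-\kappa^2)|\tilde u|^2+(\lambda+1)|(\xi,\tau)\cdot\tilde u|^2\big)\dd\xi,\\
Z&=\ii\varepsilon n+\int\tilde g\cdot\overline{\widetilde{u_h}}\dd\xi.
\end{align*}
The function $W$ is real and integrable, and $W\ge(\tau^2-\kappa^2)n$. By \eqref{energy}, $\|Z\|_{L^1}\le2\|g\|\|u\|_h$. Consider
\[
m(\tau)=\frac{\tau}{\sqrt{\tau^2-\kappa^2}+\ii\kappa},
\]
where the root has positive imaginary part for $\Im\tau>0$. This function is bounded and holomorphic in the upper half plane, and continuous on its closure. On $\R$ it satisfies
\[
|m|\le1,\qquad\Re m=(1-\kappa^2/\tau^2)_+^{1/2}.
\]
For $\delta>0$, the function $m(\tau+\ii\delta)(1-\ii\delta\tau)^{-2}$ belongs to the Hardy space $H^2$ and has its derivative in $L^2(\R)$. It therefore equals $\int_0^\infty e^{\ii\tau t}k(t)\dd t$ for some $k\in L^1$. Integrating \eqref{trans} against $k$ and letting $\delta\to0$ gives $\int m(W-Z)=0$. Taking real parts yields
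\[
\int_{|\tau|>\kappa}(1-\kappa^2/\tau^2)^{3/2}\tau^2n(\tau)\dd\tau\le2\|g\|\|u\|_h.
\]
Since $(3/4)^{3/2}>1/2$, the lemma follows.
\end{proof}

\begin{theo}\label{main}
Suppose that \eqref{G} holds. For every $\omega>0$, the operator $\cB:V\to V^*$ is an isomorphism. If $g\in L^2(S_h)^3$, the solution satisfies
\begin{equation}\label{exp}
\|u\|_h+h\|\nabla u\|_h\le Ce^{C\kappa h}h^2\|g\|.
\end{equation}
\end{theo}

\begin{proof}
Step 1. We prove \eqref{exp} for the solution of \eqref{abs}. Regard $u$ as a continuous function of $x_3$ with values in $L^2(\R^2)^3$, and put $Y=\max_{0\le x_3\le h}\|u(x_3)\|$. By \eqref{asr} and Lemma \ref{symbol}, $\|u(x_3)\|\le CY$ for all $x_3\in\R$.

Let $K=2\kappa+1/h$. Choose $\psi\in C_0^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$, and let $F$ be given by $\tilde F=\psi(\tau/K)\tilde u$. Lemma \ref{hardy} and the Cauchy--Schwarz inequality give
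\[
\sup_{x_3\in\R}\|u(x_3)-F(x_3)\|\le\int_{|\tau|>K}n^{1/2}\dd\tau\le\delta:=C\big(\|g\|\|u\|_h/K\big)^{1/2}.
\]
In particular, $\|F(y)\|\le\delta$ for $y\le0$. By the Paley--Wiener estimate for the convolution kernel, $F$ is entire and $\|F(y)\|\le CYe^{2K|\Im y|}$.

Fix $y_0\in[0,h]$. Consider the disc $|y-y_0|<2h$, slit along $[y_0-2h,y_0-h]$. The harmonic measure of the slit at $y_0$ is an absolute constant $\theta\in(0,1)$. Since $\log\|F\|$ is subharmonic, the two-constants theorem gives
\[
Y\le\delta+\delta^\theta\big(CYe^{4Kh}\big)^{1-\theta},\qquad\text{and hence}\qquad Y\le Ce^{CKh}\delta.
\]
As $\|u\|_h^2\le hY^2$ and $K\ge1/h$, we obtain $\|u\|_h\le Ce^{C\kappa h}h^2\|g\|$. The gradient bound follows from \eqref{garding}.

Step 2. Let $\varepsilon\to0$. A subsequence of the solutions converges weakly in $V$. By Lemma \ref{symbol} and dominated convergence, the limit solves $\cB u=g$, and it satisfies \eqref{exp}.

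Now let $g\in V^*$. By \eqref{garding} we can solve $(\cB+C'\kappa^2)u_0=g$ for large $C'$. We then solve $\cB u_1=C'\kappa^2u_0\in L^2$, and obtain $\cB(u_0+u_1)=g$. Thus $\cB$ is surjective. Since $B(u,v)=B(\bar v,\bar u)$, it is also injective.
\end{proof}

\subsection{Locally perturbed flat surfaces}

The next theorem answers the first question in \cite[Section 6]{HLZ}.

\begin{theo}\label{local}
Suppose that $D$ is connected and coincides with $U_0$ outside a ball $\{|x|\le R\}$. Then $\cB:V\to V^*$ is an isomorphism for every $\omega>0$.
\end{theo}

\begin{proof}
Take $h>R+1$. Choose a smooth function $\chi$ which vanishes near $\{|x|\le R\}$ and equals one for $|x|\ge R+1$.

Let $\cB u=0$. For $\hat v=E(\xi,x_3)\phi$, the flux $\Im(\widehat{Tv}\cdot\bar{\hat v})$ is independent of $x_3$. Averaging it over $x_3>0$ removes the cross terms and the evanescent terms, so that
\[
\Im(\ii M\phi\cdot\bar\phi)=(\lambda+2)\Re\beta\,|\Pi\phi|^2+\Re\gamma\,|(I-\Pi)\phi|^2.
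\]
Therefore $\Im B(u,u)=0$ implies $\hat u(\xi,h)=0$ for $|\xi|<\kappa_{\rm p}$; compare \cite[Lemma 4.3]{HLZ}.

The field $v=\chi u$ solves the Dirichlet problem in $U_0$ with a compactly supported source $g\in L^2$. Let $y(\xi,\cdot)$ solve the Fourier transformed equation, an ordinary differential system with right-hand side $\hat g(\xi,\cdot)$, subject to $y=0$ for $x_3\ge h$. Then $y(\xi,0)$ is entire in $\xi$. For $|\xi|<\kappa_{\rm p}$ we have $y=\hat v$, and so $y(\xi,0)=0$. Hence $y(\cdot,0)\equiv0$.

For almost every $\xi$, the difference $\hat v-y$ solves the homogeneous system, so it equals $E(\xi,x_3-h)\hat u(\xi,h)$ for all $x_3\ge0$. It vanishes at $x_3=0$, and $E$ is invertible. Thus $u=0$ in $U_h$. Since $u$ is real analytic in the connected set $D$, we get $u=0$.

For general $u\in V$, apply Theorem \ref{main} for $U_0$ to $\chi u$. The commutator $[\cL,\chi]$ has order one, so
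\[
\|\chi u\|_V\le C\big(\|\cB u\|_{V^*}+\|u\|_{L^2(|x|<R+1)}\big).
\]
By \eqref{garding}, $\|u\|_V$ satisfies the same bound. The last term is compact, so $\cB$ has closed range. The range is dense by injectivity and symmetry.
\end{proof}

\subsection{Weighted spaces}

\begin{theo}\label{weighted}
Suppose that $\cB:V\to V^*$ is invertible. For $|\rho|<1$ it defines an isomorphism $V_\rho\to(V_{-\rho})^*$. The norm of the inverse is bounded in terms of $\rho$, $\lambda$, $\kappa$, $h-f_-$ and $\|\cB^{-1}\|_{V^*\to V}$.
\end{theo}

\begin{proof}
Let $w$ be as in Lemma \ref{comm}, and consider the form $B(w^{-1}u,wv)-B(u,v)$ on $V\times V$. Its volume part is $O(1/A)$, because $|\nabla w|/w\le C/A$. Its boundary part tends to zero in norm by Lemma \ref{comm}. So $w\cB w^{-1}$ is invertible for large $A$, by a Neumann series.
\end{proof}

The proof also applies, uniformly, if the volume part of $B$ has variable coefficients in a bounded subset of $L^\infty$. The solutions for different $\rho$ agree, by uniqueness in the larger space.

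\begin{rema}\label{sharp}
The theorem fails for $\rho\ge1$, even when $D=U_0$. The shear wave
\begin{equation}\label{W0}
W_0=(\partial_2,-\partial_1,0)^\top\partial_3\frac{e^{\ii\kappa|x|}}{|x|}
\end{equation}
vanishes on $\Gamma_0\setminus\{0\}$. It satisfies \eqref{asr}, because $\hat W_0$ is a multiple of $(\xi_2,-\xi_1,0)^\top e^{\ii\gamma x_3}$. After a cut-off near the origin, it is the solution in $V$ for a compactly supported source. But $|W_0|\sim\kappa^2x_3|x'|^{-2}$ as $|x'|\to\infty$, so it is not in $V_1$. By duality, the theorem cannot hold for $\rho\le-1$ either.
\end{rema}

\section{Dependence on the frequency}\label{sec:5}

\subsection{Lipschitz graphs}

We begin with the flat surface.

\begin{lemm}\label{flat}
If $D=U_0$, the solution $v$ of \eqref{abs} satisfies $\|v\|_h+h\|\partial_3v\|_h\le Ch^2\|g\|$.
\end{lemm}

\begin{proof}
Fix $\xi$ and $s\ge0$. On $(s,\infty)$, the function $\hat v-E(\xi,\cdot-s)\hat v(s)$ solves the transformed equation and vanishes at $s$. Its derivative at $s$ is $r(s):=\hat v'(s)-\ii\Lambda\hat v(s)$. For $\phi\in\C^3$, the function $E(-\xi,\cdot-s)\phi$ solves the transposed homogeneous equation. Green's formula for these two functions gives
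\[
\mathsf Ar(s)=\int_s^hE(-\xi,y-s)^\top\hat g(y)\dd y.
\]
Since $\hat v(0)=0$, we also have $\hat v(x_3)=\int_0^{x_3}E(\xi,x_3-s)r(s)\dd s$. Hence
\[
\hat v'(x_3)=r(x_3)+\int_0^hk(x_3,y)\hat g(y)\dd y,
\]
where
\[
k(x_3,y)=\ii\int_0^{\min(x_3,y)}\Lambda E(\xi,x_3-s)\mathsf A^{-1}E(-\xi,y-s)^\top\dd s.
\]
For $|\xi|\ge2\kappa$, Lemma \ref{symbol} gives $|k|\le C$ directly. For $|\xi|\le2\kappa$, the matrix $\Pi$ is bounded. So $k$ is a combination, with bounded coefficients, of the integrals $a\int e^{\ii a(x_3-s)+\ii b(y-s)}\dd s$ with $a,b\in\{\beta,\gamma\}$. Each has modulus at most $2|a|/|a+b|\le2$. Thus $|\hat v'(x_3)|\le Ch^{1/2}\|\hat g\|_{L^2(0,h)}$ on $(0,h)$. The lemma follows from Plancherel's theorem and Poincar\'e's inequality.
\end{proof}

\begin{theo}\label{lip}
Let $D=\{x_3>f(x')\}$, where $f$ has Lipschitz constant $L$. For $g\in L^2(S_h)^3$ the solution satisfies
\[
\|u\|_h\le C(1+L^2)(1+\kappa h)h^2\|g\|,\qquad\|\nabla u\|_h\le C(1+L^2)(1+\kappa h)^2h\|g\|.
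\]
\end{theo}

\begin{proof}
By \eqref{garding} and the proof of Theorem \ref{main}, it suffices to prove the first bound for the solution of \eqref{abs}. We may assume that $\|u\|_h\ge h^2\|g\|$. Then \eqref{garding} gives $\|\nabla u\|_h\le CK\|u\|_h$, where $K=\kappa+1/h$. The inequality $\|\nabla u\|^2\le\kappa^2\|u\|^2+\|g\|\|u\|_h$ and \eqref{energy} give $\varepsilon\|u\|\|\nabla u\|\le2\kappa\|g\|\|u\|_h$.

The form $Q$ is Hermitian and invariant under translations. By \eqref{abs},
\begin{align*}
Q(u-u^t,u-u^t)&=2\Re Q(u,u-u^t)\\
&\le2t\big(\|g\|\|\partial_3u\|_h+\varepsilon\|u\|\|\partial_3u\|\big)\le CtK\|g\|\|u\|_h.
\end{align*}
For fixed $\varepsilon$ we have $\|u-u^t\|^2=O(t^2)$. Moreover, $u^t$ vanishes in the layer $D_t=\{f<x_3<f+t\}$. Therefore
\begin{equation}\label{layer}
\limsup_{t\to0}t^{-1}\|\nabla u\|^2_{L^2(D_t)}\le CK\|g\|\|u\|_h.
\end{equation}

Let $v\in H_0^1(U_0)^3$ solve $(\cL-\bar z)v=u1_{\{x_3<h\}}$. Then $\|u\|_h^2=Q(u,v)-\ii\varepsilon(u,v)$. Put $\chi_t=\min\{1,(x_3-f)_+/t\}$ and subtract \eqref{abs} with the test function $\chi_tv$. What remains, apart from $(g,\chi_tv)$, are integrals over $D_t$. Those which do not contain $\nabla\chi_t$ tend to zero with $t$. Hence
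\[
\|u\|_h^2\le\|g\|\|v\|_h+C(1+L^2)^{1/2}\limsup_{t\to0}t^{-1}\|\nabla u\|_{L^2(D_t)}\|v\|_{L^2(D_t)}.
\]
For small $t$, Lemma \ref{flat}, applied to $\bar v$, gives $\|v\|^2_{L^2(D_t)}\le2t\|v\|_h\|\partial_3v\|_h\le Cth^3\|u\|_h^2$. Combining this with \eqref{layer}, we obtain
\[
\|u\|_h\le Ch^2\|g\|+C\big((1+L^2)Kh^3\|g\|\|u\|_h\big)^{1/2},
\]
which proves the theorem.
\end{proof}

\subsection{A lower bound for general graphs}

We now construct a pit, divided by vertical walls, in which waves have almost no vertical group velocity. The walls will be tuned with the help of the following matrices. Let $N\ge2$ and $S_0=\diag(j-\frac{N+1}2)_{j=1}^N$. Let $S_+$ have the entries $(S_+)_{j+1,j}=\sqrt{j(N-j)}$ and no others, and put
\[
S_-=S_+^\top,\qquad X=N^{-1}\big(S_0+\tfrac12(S_+-S_-)\big).
\]
We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm of a matrix.

\begin{lemm}\label{spin}
(i) We have $X^N=0$ and $\|X\|\le1/2$. There is a unit vector $y_*$ such that the vectors $X^ky_*$ are mutually orthogonal and $|X^{N-1}y_*|\ge e^{-N}$.

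(ii) There is a linear map $F\mapsto(Y,b)$ from $\R^{N\times N}$ to $\R^{N\times N}\times\R^N$ such that
\[
[X,Y]+\diag b=F,\qquad|b|\le\sqrt{2N}\,\|F\|_2,\qquad\|Y\|_2\le3N\|F\|_2.
\]
\end{lemm}

\begin{proof}
The matrices $S_0,S_\pm$ are the spin matrices of the irreducible $N$-dimensional representation of $\mathfrak{sl}_2$. The rotation through $\pi/2$ generated by $\frac12(S_+-S_-)$ is orthogonal and takes $\frac12(S_++S_-)$ to $S_0$. So it takes the weighted shift $S_+/N$ to $X$. This gives (i), because $(N-1)!/N^{N-1}\ge e^{-N}$.

Under the adjoint action, $\R^{N\times N}$ is the orthogonal sum of irreducible spaces of dimension $2k+1$, $0\le k<N$. The $k$-th space contains a diagonal unit matrix $d_k$, its vector of weight zero. On this space $[X,\cdot]$ is a rotated raising operator divided by $N$. Its nonzero singular values are therefore $\sqrt{i(2k+1-i)}/N\ge\sqrt{2k}/N$, $1\le i\le2k$. The orthogonal complement of its range is spanned by the rotated lowest weight vector $f_k$, of norm one. The components of $f_k$ in the weight basis have moduli $2^{-k}\binom{2k}{i}^{1/2}$. In particular,
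\[
|\langle f_k,d_k\rangle|=2^{-k}\tbinom{2k}{k}^{1/2}\ge(2k+1)^{-1/2}.
\]
If $F_k$ is the $k$-th component of $F$, take $\diag b=\sum_kd_k\langle F_k,f_k\rangle/\langle d_k,f_k\rangle$. Then $F-\diag b$ lies in the range of $[X,\cdot]$, and its preimage $Y$ of least norm satisfies the stated bound.
\end{proof}

\begin{theo}\label{lower}
Let $\lambda>2\mu$. If $\kappa h\ge C$, there are a domain $D$ satisfying \eqref{G}, with $f_-=0$ and $f_+=h/2$, and a nonzero source $g\in L^2(S_h)^3$ such that
\[
\|u\|_h\ge\exp\big(c(\kappa h)^{1/3}\big)h^2\|g\|.
\]
\end{theo}

\begin{proof}
By scaling, let $\kappa=1$. Then $\kappa_{\rm p}<1/2$. All constants below are independent of $N$ and of the small parameter $\delta$.

Step 1: the cross-section. Let $m_j=1$ for odd $j$ and $m_j=2$ for even $j$, and put $\ell_j=\pi(m_1+\dots+m_j)$, $\ell_0=0$. On the cylinder $\R\times(\R/\mathbb Z)$, consider the plates $\ell_{j-1}<x_1<\ell_j$, $1\le j\le N$. Let $\Omega$ be the union of these plates and of the apertures
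\[
I_j=\{x_1=\ell_j,\ |x_2|<a_j\},\qquad a_j^2=\delta t_j,\qquad1\le j<N.
\]
Let $\Omega_v$ be obtained from $\Omega$ by multiplying the thickness of the $j$-th plate by $(1+\delta v_j)^{-1/2}$. The numbers $t_j>0$ and $v_j\in\R$ will be bounded by a constant depending only on $\lambda$.

A field $(\ii kp(x'),w(x'))e^{\ii kx_3}$ solves the homogeneous Navier equation in $\Omega_v\times\R$ if, with $s=k^2$,
\begin{equation}\label{pencil}
\begin{aligned}
(\cL'-1+s)p-(\lambda+1)\nabla w&=0,\\
(-\Delta-1+(\lambda+2)s)w+(\lambda+1)s\nabla\cdot p&=0.
\end{aligned}
\end{equation}
Here $\cL'$ is the planar Lam\'e operator. We consider only fields for which $w$ and $p_1$ are even in $x_2$ and $p_2$ is odd. By reflection symmetry, it is enough to use test functions of the same kind. We pull \eqref{pencil} back to $\Omega$ by the piecewise affine map. This changes its forms by $O(\delta)$, continuously in $v$.

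Let $H$ be the space of even functions in $H_0^1(\Omega)$, with the inner product $(\nabla\cdot,\nabla\cdot)$. Let $H_0$ be the subspace of functions vanishing on all $I_j$. Poincar\'e's inequality and scaling give
\begin{equation}\label{aperture}
\sum_j\|\phi\|^2_{L^2(I_j)}\le C\delta^{1/2}\|\nabla\phi\|^2,\qquad\sum_j\Big|\int_{I_j}\phi\Big|^2\le C\delta\|\nabla\phi\|^2.
\end{equation}
If $\phi\perp H_0$, solve $-\Delta\psi=\phi$ in each plate with $\psi\in H_0$. Green's formula expresses $\|\phi\|^2$ through integrals of $\phi\,\partial_1\psi$ over the apertures. By $H^2$ regularity and \eqref{aperture}, we get $\|\phi\|\le C\delta^{1/4}\|\nabla\phi\|$. Hence the form
\[
q(\phi,\phi')=\int(\nabla\phi\cdot\nabla\phi'-\phi\phi')
\]
is within $O(\delta^{1/4})$ of the direct sum of $q|_{H_0}$ and the inner product of $H_0^\perp$.

On $H_0$ the kernel of $q$ is the span $\cK$ of the functions $\phi_j=\nu_j\sin(x_1-\ell_{j-1})$ on the $j$-th plate, where $\nu_j=(2/m_j\pi)^{1/2}$. The other eigenvalues of the plates are bounded away from $1$. So $q$ is uniformly invertible on $\cK^\perp$.

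The same argument applies to $\cL'-1$. In our symmetry class, the lowest eigenvalue of $\cL'$ on a plate is at least $\min\{(2\kappa_{\rm p})^{-2},4\pi^2\}>1$. So $\cL'-1$ is uniformly invertible on $\Omega$.

Step 2: reduction to a matrix. Let $|s|\le\delta$. Eliminating $p$ from \eqref{pencil} gives a bilinear form $q_s=q+O(\delta)$ on $H$, holomorphic in $s$. We first compute it on $\cK$.

On a single plate $(0,m\pi)$ with $w=\sin x_1$ and $s=0$, the first equation is solved by $p=(\cos x_1-r(x_1),0)$. Here $r''+\kappa_{\rm p}^2r=0$, $r(0)=1$ and $r(m\pi)=(-1)^m$. The coefficient of $s$ in the second equation, tested with $w/\|w\|^2$, equals
\[
\lambda+2+\frac{2(\lambda+1)}{m\pi}\int_0^{m\pi}p_1'\sin x_1\dd x_1=1+\frac{2\big((-1)^mr'(m\pi)-r'(0)\big)}{m\pi\kappa_{\rm p}^2}.
\]
For the $j$-th plate this number is
\[
J_j=1+\frac{4\cot(\pi\kappa_{\rm p}/2)}{\pi\kappa_{\rm p}}>0\quad(j\text{ odd}),\qquad J_j=1-\frac{2\tan(\pi\kappa_{\rm p})}{\pi\kappa_{\rm p}}<0\quad(j\text{ even}).
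\]
Thus the even plates carry backward waves. On $\Omega$, the plate solutions $p$ satisfy the first equation up to bounded traction jumps on the apertures. By \eqref{aperture}, this error has norm $O(\delta^{1/2})$. With $J=\diag(J_j)$, we conclude that in operator norm
\[
q_s|_{\cK}=\delta\diag v+sJ+O(\delta^{3/2}).
\]

Next let $w=\sum y_j\phi_j$. Green's formula gives
\[
q(w,\phi)=\sum_jn_j(y)\int_{I_j}\phi,\qquad n_j(y)=(-1)^{m_j}\nu_jy_j-\nu_{j+1}y_{j+1}.
\]
This functional has norm $O(\delta^{1/2})|y|$. Put $\zeta=|x_1-\ell_j|+\ii x_2$ and
\[
\eta_j=\chi(|\zeta|)\,\Re\Big(\sqrt{a_j^2+\zeta^2}-\zeta\Big),
\]
where $\chi$ is smooth, equal to one near $0$, and zero beyond $1/4$. The second factor is harmonic on each side of the wall and is $O(a_j^2/|\zeta|)$. It vanishes on the wall outside $I_j$. On $I_j$ it equals $(a_j^2-x_2^2)^{1/2}$, and its derivative in $|x_1-\ell_j|$ is $-1$. Therefore $\eta_j\in H$, $\|\eta_j\|_{L^{3/2}}\le Ca_j^2$, and
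\[
\int_{I_j}\eta_j=\frac\pi2a_j^2,\qquad q(\eta_j,\phi)=2\int_{I_j}\phi+O(a_j^2)\|\phi\|_{H^1(|\zeta|<1/4)}.
\]
So $\eta=\frac12\sum n_j(y)\eta_j$ satisfies $q(\eta,\cdot)=q(w,\cdot)+O(\delta)|y|$, and its component in $\cK$ is $O(\delta)|y|$. It follows that the solution $\psi\in\cK^\perp$ of $q(\psi,\cdot)=q(w,\cdot)$ on $\cK^\perp$ is $\eta+O(\delta)|y|$. The Schur complement of $q_s$ on $\cK$ is consequently
\begin{equation}\label{schur}
\Xi(s)=\delta\diag v-\frac{\pi\delta}4\sum_jt_j\,n_j\otimes n_j+sJ+O(\delta^{3/2}).
\end{equation}
It is holomorphic in $s$, continuous in $v$, and real for real $s$.

The elimination also gives a holomorphic, uniformly bounded map $\mathcal W(s):y\mapsto(p,w)$, with $w=\sum y_j\phi_j+O(\delta^{1/2})|y|$. Write the left-hand side of \eqref{pencil} as $(P_0+sP_1)(p,w)$. Then
\begin{equation}\label{lift}
(P_0+sP_1)\mathcal W(s)=\iota\,\Xi(s),
\end{equation}
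where $\iota$ is a linear map independent of $s$.

Step 3: choice of the parameters. The first two terms of \eqref{schur} form a symmetric tridiagonal matrix, and the signs of $J_j$ alternate. We can therefore choose bounded $t_j>0$, bounded $v_j^0$, and a matrix $G=\diag(\pm|J_j|^{-1/2})$ such that, for $v_j=v_j^0+J_jb_j$ with $|b|\le1$,
\[
\delta^{-1}(\operatorname{sgn}J)\,G\,\Xi(s)\,G=\frac s\delta+X+\diag b+\sum_{k\ge0}K_k(b)\Big(\frac s\delta\Big)^k.
\]
Indeed, $t_j$ fixes the moduli of the off-diagonal entries, the signs in $G$ fix their signs, and $v^0$ fixes the diagonal. By Cauchy's estimate, $\|K_k(b)\|\le C\delta^{1/2}$.

Let $(Y,b)$ depend on $F$ as in Lemma \ref{spin}. On the ball $\|F\|_2\le r_0:=N^{-3/2}/10$ we have $|b|\le1$ and $\|Y\|\le3/10$. Consider the continuous map
\[
F\mapsto-(\diag b)Y-\sum_kK_k(b)(I+Y)(-X)^k.
\]
The norm of the image is at most $3\sqrt2N^{3/2}r_0^2+C(N\delta)^{1/2}$. This is at most $r_0$ if $\delta=c_0N^{-4}$ with $c_0$ small. We fix this $\delta$. By Brouwer's theorem the map has a fixed point, and there
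\[
(X+\diag b)(I+Y)-(I+Y)X+\sum_kK_k(b)(I+Y)(-X)^k=0.
\]
Put $Z=-\delta X$, and let $\Xi_k,\mathcal W_k$ be the Taylor coefficients of $\Xi,\mathcal W$. The last identity says that $\sum_k\Xi_kG(I+Y)Z^k=0$. By \eqref{lift}, the map $\cU=(\cU_p,\cU_w)=\sum_k\mathcal W_kG(I+Y)Z^k$ satisfies
\begin{equation}\label{pair}
P_0\cU+P_1\cU Z=0,\qquad\|\cU y\|_{H^1}\le C|y|,\qquad\|\cU_wy\|\ge c|y|.
\end{equation}

Step 4: the quasimode. Let $\varphi(x_3)=\sin^{2N+2}(2\pi x_3/h)$ on $(0,h/2)$, and $\varphi=0$ elsewhere. Bernstein's inequality gives $\|\varphi^{(k)}\|\le(CN/h)^k\|\varphi\|$ for $k\le2N+1$. Define
\[
y(x_3)=\sum_{k=0}^{N-1}(-X)^{N-1-k}y_*\,(-\delta^{-1}\partial_3^2)^k\varphi(x_3).
\]
By Lemma \ref{spin}(i), $\|y\|\ge e^{-N}\|\varphi\|$ and
\[
-y''-Zy=\mathsf r:=\delta\,y_*(-\delta^{-1}\partial_3^2)^N\varphi.
\]
On $\Omega_v\times\R$, put $u=(\cU_py',\cU_wy)$. By \eqref{pencil} and \eqref{pair},
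\[
(\cL-1)u=\big(\cU_p\mathsf r',\ (\lambda+2)\cU_w\mathsf r+(\lambda+1)\nabla\cdot\cU_p\mathsf r\big).
\]
If $h\ge C_1N^3$ with $C_1$ large, the $L^2$ norm of this field is at most
\[
C\big(CN\delta^{-1/2}/h\big)^{2N}\|\varphi\|\le Ce^{-2N}\|\varphi\|\le Ce^{-N}\|u\|.
\]

Finally, regard $\Omega_v$ as a periodic subset of $\R^2$, and let $D=(\Omega_v\times(0,\infty))\cup U_{h/2}$. This domain satisfies \eqref{G}. Multiply $u$ by a cut-off function of $x_2/R$. This changes the ratio $\|(\cL-1)u\|/\|u\|$ by $o(1)$ as $R\to\infty$. The resulting field belongs to $H_0^1(D)^3$ and vanishes in $U_{h/2}$, so it satisfies \eqref{asr}. Taking $N=\lfloor(h/C_1)^{1/3}\rfloor$ completes the proof.
\end{proof}

\section{Scattering of plane waves}\label{sec:6}

A downward plane wave with horizontal wave vector $\xi$ is one of
\begin{align*}
u^{\rm in}(x;\xi)&=q(\xi)e^{\ii(\xi\cdot x'-\beta x_3)},&&|\xi|<\kappa_{\rm p},\quad q\parallel(\xi,-\beta),\\
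u^{\rm in}(x;\xi)&=q(\xi)e^{\ii(\xi\cdot x'-\gamma x_3)},&&|\xi|<\kappa,\quad q\cdot(\xi,-\gamma)=0.
\end{align*}
Fix $\xi=\alpha$ and a polarization $q$ which is continuous near $\alpha$. Choose $\varrho\in C_0^\infty(\R^2)$ with $\int\varrho=1$. For large $R$, the beam of width $R$ is
\[
u_R^{\rm in}=\int u^{\rm in}(\cdot;\xi)\varrho_R(\xi)\dd\xi,\qquad\varrho_R(\xi)=R^2\varrho(R(\xi-\alpha)).
\]
It tends to the plane wave locally uniformly, and it belongs to $H^1$ on every strip. The total field $u_R$ is required to vanish on $\partial D$, and $u_R^{\rm sc}=u_R-u_R^{\rm in}$ to satisfy \eqref{asr}. Equivalently,
\begin{equation}\label{beam}
B(u_R,v)=\int_{\Gamma_h}p_R\cdot\bar v,\qquad p_R=Tu_R^{\rm in}-\cT u_R^{\rm in}=\int e^{\ii\xi\cdot x'}\mathsf b(\xi)\varrho_R(\xi)\dd\xi,
\end{equation}
where the vector $\mathsf b(\xi)$ is continuous near $\alpha$. The field $u_R$ does not depend on the height $h$ used in this formulation.

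\subsection{Existence outside a set of dimension zero}

We call $\alpha$ a Lebesgue point of $F$ if, for some vector $F(\alpha)$, the mean of $\|F-F(\alpha)\|$ over the disc $B_r(\alpha)$ tends to zero with $r$. The following fact is classical for scalar functions.

\begin{lemm}\label{leb}
Let $F$ take values in a separable Hilbert space and belong to $H^\rho(\R^2)$ for all $\rho<1$. Then all points outside a set of Hausdorff dimension zero are Lebesgue points of $F$.
\end{lemm}

\begin{proof}
Let $0<s<2$ and $1-s/2<\rho<1$. The function $d(\xi)=\int\|F(\xi)-F(\eta)\|^2|\xi-\eta|^{-2-2\rho}\dd\eta$ is integrable. By \cite[Section 2.4.3]{EG}, we have $\int_{B_r(\alpha)}d=o(r^s)$ for all $\alpha$ outside a set of zero $s$-dimensional Hausdorff measure. At such a point, the mean of $\|F(\xi)-F(\eta)\|^2$ over $B_r(\alpha)\times B_r(\alpha)$ is $O(r^{s+2\rho-2})$. The exponent is positive. So the means of $F$ over dyadic discs converge, and $\alpha$ is a Lebesgue point.
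\end{proof}

Fix $\vartheta\in C_0^\infty(\R^2)$ equal to one near the origin, and put $\vartheta_n=\vartheta(2^{-n}\cdot)$.

\begin{theo}\label{plane}
Let $D$ be as in Theorem \ref{main} or Theorem \ref{local}, and let $\omega>0$. There is a set $\mathcal N\subset\R^2$ of Hausdorff dimension zero with the following property. If $\alpha\notin\mathcal N$, then $u_R$ converges as $R\to\infty$ in the norm of $V_{-\sigma}$, for every $\sigma>1$ and on every strip $S_b$. The limit $u$ depends only on the plane wave $u^{\rm in}=u^{\rm in}(\cdot;\alpha)$. It solves \eqref{navier} with $g=0$, and $u^{\rm sc}=u-u^{\rm in}$ satisfies the ASR in the form
\begin{equation}\label{improper}
u^{\rm sc}=\lim_{n\to\infty}\cP[\vartheta_nu^{\rm sc}(\cdot,h)]\quad\text{in }L^2_{\rm loc}(U_h)^3.
\end{equation}
\end{theo}

\begin{proof}
Step 1. Fix $b\ge h$, and pose \eqref{beam} at the height $b+2$. Let $\mathcal S$ map a boundary source $p$ at that height to the solution. By Theorem \ref{weighted}, $\mathcal S:L^2_{-\rho}\to V_{-\rho}$ is bounded for $0\le\rho<1$. The bound is uniform under horizontal translations of the weight.

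For $j\in\mathbb Z^2$, let $Q_j=(j+(0,1)^2)\times(f_-,b)$. Take boxes $Q_j\Subset Q_j'\Subset Q_j''\subset\{x_3<b+1\}$ of fixed shapes. The field $\mathcal Sp$ solves the homogeneous equation in $D\cap Q_j''$. Caccioppoli's inequality, which needs no regularity of $\partial D$, shows that on such fields the restriction to $Q_j$ factors as
\[
H^1(Q_j'')\to L^2(Q_j'')\to H^1(Q_j')\to L^2(Q_j')\to H^1(Q_j).
\]
The first and third maps are embeddings whose $k$-th singular values are $O(k^{-1/3})$. The composition has singular values $O(k^{-2/3})$ and is thus a Hilbert--Schmidt operator. Consequently
\[
\mathcal Sp|_{Q_j}=\int k_j(y')p(y')\dd y',\qquad\int\langle y'-j\rangle^{2\rho}\|k_j(y')\|^2\dd y'\le C_\rho,
\]
where $k_j$ takes values in $H^1(Q_j)^{3\times3}$ and $C_\rho$ is independent of $j$.

Step 2. Let $F_j(\xi)=\int k_j(y')e^{\ii\xi\cdot(y'-j)}\dd y'$. These functions are bounded in $H^\rho(\R^2)$, uniformly in $j$. For $\sigma>1$, the function $F=(\langle j\rangle^{-\sigma}F_j)_j$ with values in $\bigoplus_jH^1(Q_j)^{3\times3}$ therefore satisfies the hypothesis of Lemma \ref{leb}. By Plancherel's theorem,
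\[
u_R|_{Q_j}=\int F_j(\xi)e^{\ii\xi\cdot j}\mathsf b(\xi)\varrho_R(\xi)\dd\xi.
\]
At a Lebesgue point $\alpha$ of $F$, replacing $F_j(\xi)$ by $F_j(\alpha)$ causes an error which tends to zero in $V_{-\sigma}(S_b)$. Dominated convergence in $j$ then shows that $u_R$ converges in this space to the field equal to $F_j(\alpha)e^{\ii\alpha\cdot j}\mathsf b(\alpha)$ on $Q_j$. We put into $\mathcal N$ the exceptional sets for $b\in h+\mathbb N$ and rational $\sigma>1$. The equation and the boundary condition pass to the limit.

Step 3. It remains to prove \eqref{improper}. Take $b=h$, fix a box $Q\Subset U_h$, and let
\[
Y_np=\cP[(1-\vartheta_n)(\mathcal Sp)(\cdot,h)]\big|_Q.
\]
For $0\le\rho<\rho'<1$, multiplication by $1-\vartheta_n$ maps $L^2_{-\rho}$ to $L^2_{-\rho'}$ with norm $O(2^{-n(\rho'-\rho)})$. By Lemma \ref{comm}, $\cP$ maps $L^2_{-\rho'}$ continuously to solutions in $L^2_{\rm loc}(U_h)^3$. As in Step 1, the operator $Y_n:L^2_{-\rho}\to L^2(Q)^3$ has Hilbert--Schmidt norm $O(2^{-n(\rho'-\rho)})$.

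Let $\hat Y_n(\xi)$ be the integral of its kernel against $e^{\ii\xi\cdot y'}$. Then Lemma \ref{leb} applies to the $\ell^2$-valued function $(n\hat Y_n)_n$. We add its exceptional set to $\mathcal N$, for an exhausting sequence of boxes $Q$. For $\alpha\notin\mathcal N$ we then have $Y_np_R\to\hat Y_n(\alpha)\mathsf b(\alpha)$ as $R\to\infty$, and $\hat Y_n(\alpha)\to0$ as $n\to\infty$.

Since $u_R^{\rm sc}$ satisfies \eqref{asr}, we have in $Q$
\[
u_R^{\rm sc}-\cP[\vartheta_nu_R^{\rm sc}(\cdot,h)]=Y_np_R-\cP[u_R^{\rm in}(\cdot,h)]+\cP[\vartheta_nu_R^{\rm in}(\cdot,h)].
\]
Let $R\to\infty$ and then $n\to\infty$. The first term on the right tends to zero. As $E$ is bounded and continuous, the last two terms both tend to $E(\alpha,x_3-h)u^{\rm in}(x',h)$, and they cancel. This proves \eqref{improper}.
\end{proof}

\begin{rema}
The map from the incident direction to $\alpha$ is a diffeomorphism of the open lower hemisphere onto a disc. So the exceptional directions also form a set of dimension zero. The condition $\sigma>1$ is necessary already for a flat surface. In the situation of Theorem \ref{local} the beams converge for every direction. Indeed, let $u_R^\flat$ be the total field for $U_0$. Then $u_R-\chi u_R^\flat$ is generated by the compactly supported source $-[\cL,\chi]u_R^\flat$, which converges.
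\end{rema}

\subsection{An exceptional direction}

We take the shear wave at normal incidence: $\alpha=0$ and $q(\xi)=(\gamma,0,\xi_1)^\top/\kappa$. The profile $\varrho$ is taken to be radial. The surface below acts like a Fresnel mirror.

\begin{theo}\label{counter}
For every $k\ge2$ and $\eta>0$, there is a function $f$ with $\|f\|_{W^{k,\infty}}\le\eta$ such that, for $D=\{x_3>f(x')\}$,
\[
\limsup_{R\to\infty}\|u_R\|_{V_{-\sigma}}=\infty\quad\text{for all }\sigma>0.
\]
\end{theo}

\begin{proof}
Step 1. Take $h=2$ and $\eta$ small. Let $\zeta$ be smooth, with $\zeta(0)=1$ and $\zeta(x_3)=0$ for $x_3\ge1$. Pull $B$ back by the map $x\mapsto x+\zeta(x_3)f(x')e_3$. This gives operators $\cB_f$ on the space $V$ of the flat surface. They depend holomorphically on complex $f$ with $\|f\|_{W^{1,\infty}}<3\eta$, and $\|\cB_f-\cB_0\|\le C\eta$. So they are uniformly invertible, and Theorem \ref{weighted} applies to them uniformly.

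The pulled back total field is $u_R(f)=\cB_f^{-1}p_R$. As $\mathsf b$ is smooth near $0$, we have $|p_R|\le C\langle x'/R\rangle^{-3}$. Hence
\begin{equation}\label{growth}
\|u_R(f)\|_{V_{-\rho}}\le C_\rho R^{1-\rho},\qquad0\le\rho<1.
\end{equation}

Let $\mathcal X$ be the set of real $f$ with $\max_{|\nu|\le k}\|\partial^\nu f\|_\infty\le\eta$. It is a compact metric space in the topology of $C^1_{\rm loc}$. The map $f\mapsto\cB_f$ is strongly continuous on $\mathcal X$, and hence so is $f\mapsto\cB_f^{-1}$. For positive integers $\sigma$ and $m$, the sets
\[
\mathcal X_{\sigma,m}=\{f\in\mathcal X:\ \|u_R(f)\|_{V_{-\sigma}}\le m\text{ for all }R\ge m\}
\]
are therefore closed. By Baire's theorem, it suffices to show that they have empty interior.

Suppose that $\mathcal X_{\sigma,m}$ has an interior point. Multiply this function by a constant slightly less than one and by a wide cut-off. We obtain an interior point $f_0$ supported in some disc $r=|x'|\le n$. The set then contains $f_0+tf_1$ for $-1\le t\le1$, where $f_1\in\mathcal X$ is smooth, vanishes on a sufficiently large disc containing $\{r\le n+2\}$, and satisfies
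\[
f_1=c_1\frac{x_2}r\cos\kappa r\quad\text{for large }r,\qquad c_1>0.
\]

Step 2. Let $\chi$ be smooth and zero near $\{r\le n,\ x_3\le1\}$, with $\chi=1$ if $r\ge n+1$ or $x_3\ge3/2$. Put $W=\chi W_0\in V$, with $W_0$ from \eqref{W0}. Then $\phi=\cB_{f_0}W$ is a smooth function with compact support. Define
\[
F_R(t)=\int u_R(f_0+tf_1)\cdot\phi\dd x,\qquad|t|\le1,\ t\in\C.
\]
Let $\mathsf B_t(u,v)$ be the symmetric bilinear form associated with $\cB_{f_0+tf_1}$. Differentiating \eqref{beam} gives $F_R'(0)=-\mathsf B_0'(u_R(f_0),W)$.

Let $u_R^\flat=u_R(0)$. The difference $u_R(f_0)-\chi u_R^\flat$ has the source $-[\cL,\chi]u_R^\flat$, so it is bounded in $V$. The form $\mathsf B_0'$ is supported where $\chi=1$. Thus $F_R'(0)=-\mathsf B_0'(u_R^\flat,W_0)+O(1)$.

Write $e(u,v)=\cE(u,v)-\kappa^2u\cdot v$. Differentiating the change of variables gives
\[
\mathsf B_0'(u,v)=-\int\big(e(\zeta f_1\partial_3u,v)+e(u,\zeta f_1\partial_3v)\big)\dd x-\int_{\Gamma_0}f_1\,e(u,v)\dd x'.
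\]
The fields $u_R^\flat$ and $W_0$ solve the homogeneous equation and vanish on $\Gamma_0\setminus\{0\}$. By Betti's formula we obtain Hadamard's formula
\[
\mathsf B_0'(u_R^\flat,W_0)=\int_{\Gamma_0}f_1\,\mathsf A\partial_3u_R^\flat\cdot\partial_3W_0\dd x'.
\]
The flat field is obtained by adding to each plane wave in the beam its reflection $-e^{\ii\xi\cdot x'}E(\xi,x_3)q(\xi)$. Let $\psi(x')=\int e^{\ii\xi\cdot x'}\varrho(\xi)\dd\xi$, which is radial with $\psi(0)=1$. On $\Gamma_0$ we then have
\begin{align*}
\partial_3u_R^\flat&=-2\ii\kappa\psi(x'/R)e_1+O(R^{-1}\langle x'/R\rangle^{-3}),\\
\partial_3W_0&=-\kappa^2r^{-3}e^{\ii\kappa r}(x_2,-x_1,0)^\top+O(r^{-3}).
\end{align*}
Integrating in polar coordinates yields
\begin{equation}\label{log}
F_R'(0)=-\ii\pi\kappa^3c_1\log R+O(1).
\end{equation}

Step 3. By assumption, $|F_R|\le M$ on $[-1,1]$ for $R\ge m$, with $M$ independent of $R$. By \eqref{growth}, $|F_R|\le Me^{\tau}$ on the unit disc, where $\tau=(1-\rho)\log R+C_\rho\ge2$. In each half disc, the harmonic measure of the arc at the point $t$ is at most $C|t|$. The two-constants theorem gives $|F_R(t)|\le Me^{C\tau|t|}$. Cauchy's estimate on the circle $|t|=1/\tau$ then gives $|F_R'(0)|\le CM\tau$. Hence
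\[
\limsup_{R\to\infty}\frac{|F_R'(0)|}{\log R}\le CM(1-\rho),
\]
where $C$ is an absolute constant. Letting $\rho\to1$ contradicts \eqref{log}.
\end{proof}

\section{Concluding remarks}\label{sec:7}

The rigid elastic problem is well posed on the same class of domains, and in the same range of weights, as the sound-soft problem in \cite{CM,CE}. The two problems differ in their dependence on the frequency, because elastic waveguides carry backward waves. Plane waves in three dimensions can be treated for all directions outside a set of dimension zero, and not in general for all directions. The following questions are not settled here.

\begin{itemize}
\item What is the exact power of $\kappa h$ in \eqref{twosided}? Does the lower bound hold for $\lambda\le2\mu$?
\item Can the factor $1+\kappa h$ in the first estimate of Theorem \ref{lip} be removed for fixed $L$? By Lemma \ref{flat}, it is absent for a flat surface.
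\item The solution in Theorem \ref{plane} is singled out as the limit of beams. Is it the only field in these weighted spaces which satisfies the equation, the boundary condition and \eqref{improper}?
\end{itemize}

\end{document}
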